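# Globalization of partial monoid actions: criteria beyond groups with zero, and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khrypchenko and Klock characterized the globalizable strong partial actions of a group with zero on a semigroup, when all domains and images are ideals. We prove a criterion that contains theirs and also covers all idempotent monoids, and all monoids acting on regular semigroups. For unital ideals we solve the globalization problem for every monoid, both on semigroups and on algebras. We also show that some restriction is unavoidable: for a fixed commutative monoid of order four, the problem is undecidable on finite semigroups. Order four is least possible, and we determine the pseudovarieties of monoids for which the problem is decidable.

## 1. Introduction

### 1.1. Definitions

Throughout, $M$ is a monoid with identity $1$ and group of units $G$, and $X$ is a semigroup or an algebra. Algebras are associative algebras over a commutative ring and need not be unital. Homomorphisms need not preserve identities. Subsemigroups and semigroup ideals may be empty. We write $u\simeq v$ if both sides are undefined, or both are defined and equal.

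A *partial action* $\alpha$ of $M$ on $X$ always means a strong one. It is a family of homomorphisms $\alpha_m:D_m\to X$, defined on subsemigroups (subalgebras) of $X$, such that $\alpha_1=\mathrm{id}_X$ and
$$\alpha_{mk}(x)\simeq\alpha_m(\alpha_k(x))\qquad(m,k\in M,\ x\in D_k).\tag{1}$$
The formula $\alpha_m(x)=y$ includes the assertion $x\in D_m$. Put $I_m=\alpha_m(D_m)$. For $g\in G$ we have $\alpha_{g^{-1}}=\alpha_g^{-1}$, so $D_g=I_{g^{-1}}$.

We call $\alpha$ *ideal* if all $D_m$ and $I_m$ are ideals of $X$. We call it *unital* if, in addition, each $D_m$ has an identity element $1_m$.

The partial action is *globalizable* if there are an action $\beta$ of $M$ by endomorphisms of a semigroup (algebra) $Y$ and a homomorphism $\iota:X\to Y$ such that
$$\beta_m\iota(x)=\iota(y)\iff\alpha_m(x)=y.$$

Call $\{m\}\times X$ the *level* $m$ of $M\times X$. For $x\in D_k$, the pairs $(mk,x)$ and $(m,\alpha_k(x))$ form an *edge with label* $k$. Consider the following properties of an equivalence $\sim$ on $M\times X$.

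* **(E)** The two ends of every edge are equivalent.
* **(P)** If $(m,x)\sim(n,x')$ and $(m,y)\sim(n,y')$, then $(m,xy)\sim(n,x'y')$.
* **(F)** If $(m,x)\sim(1,y)$, then $\alpha_m(x)=y$.

Let $\approx$ be the least equivalence satisfying (E), and let $\equiv$ be the least one satisfying (E) and (P). By (1), $\approx$ satisfies (F). For finite $M$ and $X$, one computes $\equiv$ in polynomial time by repeatedly merging classes.

Let $\mathcal R(\sim)$ be the rewriting system on nonempty words in the $\sim$-classes, with rules $[m,x][m,y]\to[m,xy]$. Thus $\mathcal R(\approx)$ is the system $(X_M^+,\to)$ of [KK2].

We use two conditions on $\alpha$.

* **(LC1)** $\alpha_{g^{-1}}(\alpha_g(xy)z)=x\,\alpha_{g^{-1}}(\alpha_g(y)z)$ for $g\in G$, $y\in D_g$ and $x,z\in X$.
* **(LC2)** $\alpha_m(xyz)\simeq\alpha_m(x\,\alpha_k(y)\,z)$ whenever $mk=m$, $y\in D_k$ and $x,z\in X^1$.

For an ideal partial action of a group with zero $G^0$, only $m=0$ matters in (LC2), and it is the condition of that name in [KK2]. There it is stated as an implication from left to right. The converse implication follows by using $k^{-1}$ if $k\in G$, and from $D_0$ being an ideal if $k=0$.

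### 1.2. Previous results

Strong partial actions on sets are always globalizable [MS, Ho]. For general categories, [KK1] reduces the problem to checking that a certain universal object is a globalization.

For groups, Dokuchaev and Exel [DE, Theorem 4.5] proved that unital partial actions on algebras are globalizable, even with $\iota(X)$ an ideal of $Y$. This was recently extended to nonassociative algebras [DJV]. Khrypchenko and Novikov [KN, Theorem 6.1] proved that an ideal partial group action on a semigroup is globalizable if and only if (LC1) holds.

Beyond groups, the best explicit criteria I know of are those of Khrypchenko and Klock [KK2]. Their main theorem (3.31) says that an ideal partial action of $G^0$ on a semigroup is globalizable if and only if (LC1) and (LC2) hold. For $G^0$ they also characterize local confluence of $\mathcal R(\approx)$ (Theorem 3.33) and settle the unital case on semigroups (Theorem 4.10). On algebras they treat $M=\{0,1\}$ (Theorem 4.4). For arbitrary $M$ they treat left zero, right zero and null semigroups. Their stated original goal, an analogue of the Dokuchaev–Exel theorem for monoids, is left open there.

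### 1.3. New results

**Theorem A.** *Let $\alpha$ be an ideal partial action of a monoid $M$ on a semigroup $X$. Suppose that each $k\in M$ satisfies at least one of the following:*

* (a) *$k^2=k$;*
* (b) *$k\in G$, and $mk=m$ for all $m\notin G$;*
* (c) *$y\in I_ky\cap yI_k$ for all $y\in I_k$.*

*Then $\alpha$ is globalizable if and only if (LC1) holds and $\equiv$ satisfies (F). The system $\mathcal R(\approx)$ is locally confluent if and only if (LC1) holds and $\approx$ satisfies (P). If every $k$ satisfies (a) or (c), then (LC1) can be omitted from both statements.*

The hypothesis holds for every $X$ if $M$ is a group, a group with zero, or a band (a monoid of idempotents). It holds for every $M$ if $X$ is regular or $\alpha$ is unital.

The next two theorems give criteria that do not involve $\equiv$.

**Theorem B.** *Suppose that $mkm=mk$ for all $m\in M\setminus G$ and $k\in M$. Let $\alpha$ be a partial action of $M$ on a semigroup such that all images $I_m$ are ideals. Then $\alpha$ is globalizable if and only if (LC1) and (LC2) hold.*

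Taking $M=G^0$ gives the main theorem of [KK2], without its hypothesis on $D_0$. Theorem B also covers all semilattices and left regular bands with identity. It covers every permutation group with the constant maps adjoined, such as the monoid of maps $t\mapsto at+b$ of a field.

**Theorem C.** *Let $\alpha$ be a unital partial action of an arbitrary monoid $M$ on $X$.*

1. *If $X$ is an algebra, then $\alpha$ is globalizable if and only if $(m,y)\approx(m,y')$ implies $y-y'\in D_m$.*
2. *If $X$ is a semigroup, then $\alpha$ is globalizable if and only if $(m,y)\approx(m,y')$ and $xyz\in D_m$ imply $xy'z\in D_m$.*

*In both cases the globalization can be chosen to satisfy every identity satisfied by $X$.*

Let $M_4=\{1,a,b,0\}$ be the monoid in which every product of two non-identity elements is $0$. For a group $H$, let $\widehat H$ be $H$ with a new identity adjoined.

**Theorem D.** *Fix a finite monoid $M$ that maps onto $M_4$, or onto $\widehat H$ for a group $H$ with $|H|\ge3$. No algorithm decides whether an ideal partial action of $M$ on a finite semigroup is globalizable.*

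*The problem is also undecidable for $M=\{0,1\}$ if only the domains are required to be ideals. Both statements hold for finite algebras over any fixed finite field as well, and they remain true under the restriction $X^4=0$.*

In particular, no finite list of first-order conditions like (LC1) and (LC2) characterizes globalizability for these monoids. This includes groups of finite order at least three with an identity adjoined in place of a zero. Also, the hypothesis on images cannot be removed from Theorem B or from the main theorem of [KK2].

Write $\mathrm{Glob}(M)$ for the problem of deciding globalizability of ideal partial actions of $M$ on finite semigroups. A *pseudovariety* is a class of finite monoids closed under submonoids, quotients and finite products.

**Theorem E.**

1. *If a pseudovariety consists of groups, or consists of bands, then $\mathrm{Glob}(M)$ is solvable in polynomial time for all its members. Every other pseudovariety contains a monoid $M$ with $\mathrm{Glob}(M)$ undecidable.*
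2. *If $|M|\le3$, then $\mathrm{Glob}(M)$ is solvable in polynomial time.*

We do not classify the individual finite monoids with $\mathrm{Glob}(M)$ decidable.

## 2. Tools

The first lemma uses the function-space construction of [DE].

**Lemma 1.** *A partial action is globalizable if and only if there are a semigroup (algebra) $W$ and homomorphisms $\Phi_m:X\to W$, $m\in M$, such that the equivalence*
$$(m,x)\sim(n,y)\iff\Phi_m(x)=\Phi_n(y)$$
*satisfies (E) and (F). In that case $\equiv$ satisfies (F), and (LC2) holds. If the $D_g$ with $g\in G$ are ideals, then (LC1) holds too.*

*Proof.* Given a globalization, take $\Phi_m=\beta_m\iota$. Conversely, put $Y=W^M$, $(\beta_kf)(m)=f(mk)$ and $\iota(x)(m)=\Phi_m(x)$. Then $\beta_k\iota(x)=\iota(y)$ means that $\Phi_{mk}(x)=\Phi_m(y)$ for all $m$. By (E) and (F), this is equivalent to $\alpha_k(x)=y$.

The relation $\sim$ satisfies (P), so it contains $\equiv$. Hence $\equiv$ satisfies (F).

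If $mk=m$ and $y\in D_k$, then $\Phi_m(y)=\Phi_m(\alpha_k(y))$. Thus $\Phi_m(xyz)=\Phi_m(x\alpha_k(y)z)$, and (LC2) follows from (E) and (F).

Finally, the injective map $\Phi_1$ sends both sides of (LC1) to $\Phi_1(x)\Phi_1(y)\Phi_{g^{-1}}(z)$. ∎

The next lemma is the rewriting argument of [KN, KK2], applied to an equivalence that may be coarser than $\approx$. Compare also the amalgamation of semigroups along an ideal in [GP].

**Lemma 2.** *Let $X$ be a semigroup, and let $\sim$ satisfy (E), (P), (F) and the following condition.*

* **(A)** *If $(m,y)\sim(n,y')$ and $x,z\in X$, then there are $s,t\in X$ with*
$$(m,xy)\sim(n,s),\qquad(n,y'z)\sim(m,t),\qquad(n,sz)\sim(m,xt).$$

*Then $\mathcal R(\sim)$ is locally confluent and $\alpha$ is globalizable.*

*Proof.* Reductions at disjoint positions commute. Two reductions at the same position agree by (P). In the remaining case the reductions overlap in a subword
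$$[m,x][m,y][n,z]=[m,x][n,y'][n,z].$$
By (A), the two results are $[n,s][n,z]$ and $[m,x][m,t]$. Both reduce to $[n,sz]=[m,xt]$. This proves local confluence.

Reductions shorten words. By Newman's lemma [Ne], each class of the congruence generated by the rules therefore contains exactly one irreducible word. In particular, distinct letters remain distinct in the quotient semigroup $W$. Apply Lemma 1 with $\Phi_m(x)=[m,x]$. ∎

Call $\sim$ *left invariant* if $(m,x)\sim(n,y)$ implies $(lm,x)\sim(ln,y)$ for all $l\in M$. The relation $\equiv$ is left invariant, because for fixed $l$ the relation defined by $(lm,x)\equiv(ln,y)$ satisfies (E) and (P). If a left invariant equivalence satisfies (E) and (F), then
$$(m,x)\sim(g,w)\iff\alpha_{g^{-1}m}(x)=w\qquad(g\in G).\tag{2}$$
So any two such equivalent pairs form a single edge, with label $g^{-1}m$.

**Transition maps.** Let $\alpha$ be ideal, and let $\theta_m$ $(m\in M)$ be congruences on $X$ such that
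$$x\mathrel{\theta_{mk}}y\iff\alpha_k(x)\mathrel{\theta_m}\alpha_k(y)\qquad(x,y\in D_k).\tag{3}$$
Put $S_m=X/\theta_m$, and denote classes by bars. Then $\alpha_k$ induces an isomorphism $\varphi_{m,k}$ from the ideal $\overline{D_k}$ of $S_{mk}$ onto the ideal $\overline{I_k}$ of $S_m$.

Consider the graph on $M$ with one arrow $mk\to m$ for each pair $(m,k)$. A *path* may traverse arrows in either direction. For a path $p$ from $m$ to $n$, let $\varphi_p$ be the corresponding composite of partial bijections $\varphi_{m',k}^{\pm1}$. It is a partial bijection from $S_m$ to $S_n$. Empty paths give identity maps.

## 3. Proof of Theorem A

The conditions for globalizability are necessary by Lemma 1. Assume that they hold.

Define $x\mathrel{\theta_m}y$ by $(m,x)\equiv(m,y)$. These relations are congruences by (P), and they satisfy (3) by (E). Let $\sim$ be the equivalence generated by the edges and by $\theta_m$ on each level $m$. Then $\sim$ is contained in $\equiv$, agrees with it on each level, and satisfies (E) and (F). Moreover, $(m,x)\sim(n,y)$ if and only if $\varphi_p(\bar x)=\bar y$ for some path $p$ from $m$ to $n$.

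We shall verify (A) and (P) for $\sim$.

**Step 1: a class of maps closed under composition.** Let $\varphi:J\to J'$ be a bijection between ideals of semigroups $S$ and $T$. Consider two conditions.

* (S1) $\varphi(yS^1)\subseteq\varphi(y)T^1$ for all $y\in J$.
* (S2) For all $y\in J$ and $x\in S$, there is $x'\in T$ such that $\varphi(xw)=x'\varphi(w)$ for all $w\in yS^1$.

Call $\varphi$ *smooth* if both $\varphi$ and $\varphi^{-1}$ satisfy these conditions.

We claim that the composite $\psi\varphi$ of two smooth partial bijections is smooth. Suppose $\varphi(y)\in\operatorname{dom}\psi$. By (S1) and (S2), $\varphi(yx)$ and $\varphi(xy)$ lie in the ideal generated by $\varphi(y)$, and hence in $\operatorname{dom}\psi$. So $\operatorname{dom}(\psi\varphi)$ is an ideal.

Condition (S1) for $\psi\varphi$ follows by applying it twice. For (S2), choose $x'$ for $\varphi,y,x$, and then $x''$ for $\psi,\varphi(y),x'$. If $w\in yS^1$, then $\varphi(w)\in\varphi(y)T^1$, so
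$$\psi\varphi(xw)=\psi(x'\varphi(w))=x''\psi\varphi(w).$$
The same argument applies to the inverse, which proves the claim.

**Step 2: $\varphi_{m,k}$ is smooth if $k$ satisfies (a) or (c), or if $m\notin G$.**

Suppose $k$ satisfies (a). By (1), $\alpha_k$ fixes $I_k$ pointwise. Hence $\varphi_{m,k}$ sends the class of $y\in I_k$ in $S_{mk}$ to the class of the same $y$ in $S_m$. These values exhaust the range, so this describes the whole bijection. Since $I_k$ is an ideal, (S1) and (S2) hold in both directions, with $x'$ the class of any representative of $x$.

Suppose $k$ satisfies (c). Let $\varphi:J\to J'$ be $\varphi_{m,k}$ or its inverse. Since $J$ is a homomorphic image of $I_k$, every $y\in J$ satisfies $uy=y=yv$ for some $u,v\in J$. Then
$$\varphi(yz)=\varphi(y)\varphi(vz),\qquad \varphi(xw)=\varphi(xu)\varphi(w)\quad(w\in yS^1).$$
These give (S1) and (S2).

Finally, suppose $k$ satisfies (b) and $m\notin G$. Then $mk=m$, and $x\mathrel{\theta_m}\alpha_k(x)$ for $x\in D_k$. So $\varphi_{m,k}$ is the identity on an ideal, which is smooth.

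**Step 3: if $(m,y)\sim(n,y')$ and $m,n$ are not both units, then $\varphi_p(\bar y)=\bar y'$ for a path $p$ with $\varphi_p$ smooth.**

If the $\sim$-class of $(m,y)$ meets no unit level, then every chain connecting the two pairs stays on non-unit levels. Steps 1 and 2 apply.

Otherwise, choose $(g,w)$ in the class with $g\in G$. If $m$ or $n$ is a unit, take $(g,w)$ to be that endpoint. By (2) for $\equiv$, each endpoint on a non-unit level is joined to $(g,w)$ by one edge with a non-unit label. This label satisfies (a) or (c), so Steps 1 and 2 apply again.

**Step 4: verification of (A) and (P).** Let $(m,y)\sim(n,y')$ and $x,z\in X$.

First suppose that $\bar y'=\varphi(\bar y)$ for a smooth $\varphi=\varphi_p$. Choose $s,t$ with
$$\bar s=\varphi(\bar x\bar y),\qquad\bar t=\varphi^{-1}(\bar y'\bar z).$$
By (S1) for $\varphi^{-1}$, we have $\bar t\in\bar yS_m^1$. With $x'$ as in (S2),
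$$\varphi(\bar x\bar t)=x'\varphi(\bar t)=x'\bar y'\bar z=\bar s\bar z.$$
This proves (A) in this case.

By Step 3, it remains to treat $m,n\in G$. Put $g=n^{-1}m$, so that $y'=\alpha_g(y)$ by (2). Take $s=\alpha_g(xy)$ and $t=\alpha_{g^{-1}}(y'z)$. Condition (LC1) says that $\alpha_{g^{-1}}(sz)=xt$, which gives (A). This is the only use of (LC1). It is not needed when every $k$ satisfies (a) or (c), since then every $\varphi_p$ is smooth.

For (P), let $(m,x)\sim(n,x')$ and $(m,y)\sim(n,y')$. By (A), $(m,xy)\sim(n,s)$ for some $s$. Then $(n,s)\equiv(m,xy)\equiv(n,x'y')$. Since $\sim$ and $\equiv$ agree on level $n$, we obtain $(m,xy)\sim(n,x'y')$.

Lemma 2 now shows that $\alpha$ is globalizable.

**Local confluence.** Suppose (LC1) holds and $\approx$ satisfies (P). Then $\equiv$ equals $\approx$, so it satisfies (F), and the relation $\sim$ above equals $\approx$ too. By Step 4 and Lemma 2, $\mathcal R(\approx)$ is locally confluent.

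Conversely, local confluence applied to two-letter words gives (P). The last paragraph of the proof of Lemma 2 gives globalizability, and Lemma 1 gives (LC1). ∎

## 4. Proof of Theorem B

Each $D_g=I_{g^{-1}}$ with $g\in G$ is an ideal, so necessity follows from Lemma 1. Assume (LC1) and (LC2).

Let $m\notin G$. Taking $k=1$ in the hypothesis gives $m^2=m$. No product $mk$ is a unit, since $mkm=mk$ would then force $m=1$. For $g\in G$, the element $mg$ is therefore idempotent. Hence $mg=(mgm)g=mg^2$, and so $mg=m$. Thus every non-unit satisfies (a), and every unit satisfies (b).

For idempotent $k$, the map $\alpha_k$ fixes the ideal $I_k$ pointwise. So (LC2) with $m=k$ gives
$$\alpha_k(xyz)=x\,\alpha_k(y)\,z\qquad(y\in D_k,\ x,z\in X^1).\tag{4}$$
In particular, $D_k$ is an ideal. By Theorem A, it now suffices to find an equivalence satisfying (E), (P) and (F), since any such equivalence contains $\equiv$.

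Let $\rho_m$ be the congruence on $X$ generated by the pairs $(y,\alpha_k(y))$ with $mk=m$ and $y\in D_k$. Let $\sim$ be generated by the edges and by $\rho_m$ on each level $m$. By (1) and (LC2), $(m,x)\sim(n,y)$ implies $\alpha_m(x)\simeq\alpha_n(y)$. So (F) holds. Since $\rho_m\subseteq\rho_{lm}$, the relation $\sim$ is left invariant, and (2) applies.

We claim that for $m,n\notin G$,
$$(m,x)\sim(n,x')\implies(m,cxd)\sim(n,cx'd)\qquad(c,d\in X^1).\tag{5}$$
Multiplication by $c$ and $d$ preserves $\rho$-steps. By (4), it also preserves edges with non-unit labels. It therefore suffices to connect the two pairs by steps of these kinds.

If their class meets a unit level, then (2) connects them by two edges with non-unit labels. If it does not, then by (b) every edge with a unit label in a connecting chain is a $\rho$-step. This proves (5).

To prove (P), let $(m,x)\sim(n,x')$ and $(m,y)\sim(n,y')$. If $n\in G$, the conclusion follows from (2), because $\alpha_{n^{-1}m}$ is a homomorphism. The case $m\in G$ is symmetric.

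Otherwise put $l=mn$. Then $l\notin G$ and $lm=ln=l$. Multiplying the first relation on the left by $m$, and the second by $l$, gives
$$(m,x)\sim(l,x')\sim(n,x'),\qquad(l,y)\sim(l,y').$$
Three applications of (5) yield
$$(m,xy)\sim(l,x'y)\sim(l,x'y')\sim(n,x'y').\qquad∎$$

## 5. Proof of Theorem C

We treat semigroups and algebras together. The identity of a unital ideal is a central idempotent, and $X=D_1$ itself has an identity. The ideal $I_k$ has identity $\alpha_k(1_k)$.

Define a congruence $\theta_m$ as follows.

* For algebras, $y\mathrel{\theta_m}y'$ means $y-y'\in D_m$.
* For semigroups, it means that $xyz\in D_m\iff xy'z\in D_m$ for all $x,z\in X$.

In both cases $D_m$ is a single class and is the zero of $S_m=X/\theta_m$. The condition in the theorem reads
$$(m,y)\approx(m,y')\implies y\mathrel{\theta_m}y'.\tag{6}$$

If $\alpha$ is globalizable, take $\Phi_m$ as in Lemma 1. Then $D_m=\Phi_m^{-1}(\Phi_1(X))$, and $(m,y)\approx(m,y')$ implies $\Phi_m(y)=\Phi_m(y')$. This gives (6).

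Now assume (6). We construct one family of homomorphisms that records the values of the maps $\alpha_m$, and further families that detect their domains.

**Step 1: recording values.** Define homomorphisms $\pi_m:X\to X$ by $\pi_m(x)=\alpha_m(x1_m)$. By (1), $\alpha_k$ maps $D_k\cap D_{mk}$ onto $I_k\cap D_m$. Comparing identities gives $\alpha_k(1_k1_{mk})=\alpha_k(1_k)1_m$. Hence $\alpha_k(x1_{mk})=\alpha_k(x)1_m$ for $x\in D_k$. Applying $\alpha_m$ yields
$$\pi_{mk}(x)=\pi_m(\alpha_k(x))\qquad(x\in D_k).\tag{7}$$

**Step 2: transition maps.** For $w\in D_k$ we have $w\in D_{mk}$ if and only if $\alpha_k(w)\in D_m$. For algebras this gives (3) at once. For semigroups it gives (3) as well, because when $y,y'$ lie in a unital ideal, the elements $x,z$ in the definition of the congruence may be restricted to that ideal.

So the maps $\varphi_p$ are defined. Each is an isomorphism between unital ideals,
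$$\varphi_p:S_mu_p\longrightarrow S_nv_p,$$
where $u_p,v_p$ are central idempotents. This follows by induction on $p$, since an intersection of two unital ideals is unital, and a unital ideal of a unital ideal is a unital ideal of the whole.

**Step 3: two paths with the same endpoints give maps that agree wherever both are defined.**

Let $R_p\subseteq X\times X$ be the composite of the relations $\alpha_k^{\pm1}$ along a path $p$ from $m$ to $n$. If $(x,y)\in R_p$, then $(m,x)\approx(n,y)$ and $\varphi_p(\bar x)=\bar y$.

We claim that the range $J$ of $R_p$ is an ideal of $X$ that maps onto the range of $\varphi_p$. This is clear for empty paths. Suppose it holds for $p$, and extend $p$ by one step $e$. The new range is $\alpha_k(J\cap D_k)$ or $\alpha_k^{-1}(J)$. It is an ideal of the unital ideal $I_k$ or $D_k$, hence an ideal of $X$.

Every element of the range of $\varphi_e\varphi_p$ has the form $\varphi_e(\bar y)$ with $y\in J$. Let $u$ be the identity of the domain of $R_e$. Then $\overline{yu}=\bar y$ and $yu\in J\cap\operatorname{dom}R_e$. Any $R_e$-image of $yu$ lies in the new range and represents $\varphi_e(\bar y)$. This proves the claim.

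Now let $p$ be closed. By the claim and (6), $\varphi_p$ fixes every element of its range. Being injective, it is the identity on its domain. Applying this to the composite $\varphi_q\varphi_p^{-1}$, for any two paths $p,q$ with the same endpoints, proves Step 3.

**Step 4: detecting domains.** Fix $n\in M$ and $0\ne b\in S_n$. We construct a quotient $C$ of $S_n$ and zero-preserving homomorphisms $\psi_m:S_m\to C$ such that $\psi_n(b)\neq0$ and
$$\psi_{m'}(x)=\psi_m(\varphi_r(x))\tag{8}$$
for every path $r$ from $m'$ to $m$ and every $x\in\operatorname{dom}\varphi_r$.

By Zorn's lemma, choose a congruence on $S_n$ that is maximal among those not identifying $b$ with $0$. Let $\sigma:S_n\to C$ be the quotient map.

The only central idempotents of $C$ are $0$ and $1$. Indeed, suppose $u$ is another one. Both the map $c\mapsto cu$ and the quotient map by the ideal $Cu$ are non-injective. (For semigroups, use the Rees quotient.) By maximality, both send $\sigma(b)$ to zero. Thus $\sigma(b)u=0$ and $\sigma(b)\in Cu$, which gives the contradiction $\sigma(b)=0$.

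Call a path $p$ from $m$ to $n$ *live* if $\sigma(v_p)\ne0$, or equivalently $\sigma(v_p)=1$. If there is a live path from $m$ to $n$, put
$$\psi_m(x)=\sigma\varphi_p(xu_p).$$
Otherwise put $\psi_m=0$.

This definition does not depend on $p$. Let $p,q$ be live and put $v=v_pv_q$. By Step 3, $\varphi_p^{-1}(v)=\varphi_q^{-1}(v)$. Call this element $u$. By Step 3 again,
$$\varphi_p(xu_p)v=\varphi_p(xu)=\varphi_q(xu)=\varphi_q(xu_q)v.$$
Applying $\sigma$ proves independence, since $\sigma(v)=1$. The empty path at $n$ is live, so $\psi_n=\sigma$ and $\psi_n(b)\neq0$.

To prove (8), put $y=\varphi_r(x)$. There is nothing to prove if both sides vanish. Reversing $r$ if necessary, assume $\psi_m(y)\ne0$. Then there is a live path $p$ from $m$ to $n$. Let $pr$ denote $r$ followed by $p$. Since $y=yv_r$,
$$0\ne\psi_m(v_r)=\sigma\varphi_p(v_ru_p)=\sigma(v_{pr}).$$
So $pr$ is live. As $\varphi_r(u_{pr})=v_ru_p$, we obtain
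$$\psi_{m'}(x)=\sigma\varphi_p\varphi_r(xu_{pr})=\sigma\varphi_p(yu_p)=\psi_m(y).$$

**Step 5: the globalization.** Write $C^{n,b}$ and $\psi_m^{n,b}$ for the objects of Step 4, and define
$$\Phi_m:X\to X\times\prod_{n,b}C^{n,b},\qquad\Phi_m(x)=\bigl(\pi_m(x),(\psi_m^{n,b}(\bar x))_{n,b}\bigr).$$
Condition (E) follows from (7) and (8).

Since $S_1=\{0\}$, we have $\Phi_1(y)=(y,0)$. Suppose $\Phi_m(x)=\Phi_1(y)$. If $x\notin D_m$, then the coordinate of $\Phi_m(x)$ indexed by $(m,\bar x)$ is nonzero, which is impossible. Hence $x\in D_m$ and $y=\pi_m(x)=\alpha_m(x)$. So (F) holds.

Lemma 1 gives a globalization. It is a product of quotients of $X$, so it satisfies all identities of $X$. ∎

**Example.** For $M=G^0$, the description of $\approx$ in [KK2, Proposition 3.9] turns the algebra criterion into
$$\alpha_g(y)-y\in D_0\qquad(g\in G,\ y\in D_g).$$
Let the group of order two act on the real algebra $\mathbb C$ by conjugation, and put $D_0=\{0\}$. This unital partial action is globalizable as an action on a semigroup, but not as an action on an algebra.

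## 6. Proof of Theorem D

The construction is inspired by the undecidability of embedding finite amalgams, due to Sapir [Sa] and Jackson [Ja]: a few shared elements carry information between two subsemigroups. The final enumeration argument follows Evans [Ev]. The only undecidability result we use is that of the word problem for semigroups, due to Markov and Post [Po].

Consider finite semigroup presentations $L=\langle\Sigma\mid\mathcal D\rangle$ in which every relation has the form $cd=e$ with $c,d,e\in\Sigma$. Given such a presentation and $c_0,c_1\in\Sigma$, it is undecidable whether $c_0=c_1$ in $L$. Indeed, any instance of the word problem takes this form once we introduce a generator for each nonempty prefix of the words involved, and identify the generators naming the two sides of each original relation.

### 6.1. Certificates of inequality

Fix $a,b\in M$. A *certificate* for $(L,c_0,c_1)$ in a partial action on $X$ consists of elements $x_c$ $(c\in\Sigma)$, $u_1,u_2,u_3,v_1,v_2,v_3,t$ of $X$ such that:

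* (C1) $u_1x_c=x_cu_2$ for all $c$, and $x_cu_3x_d=u_1x_e$ for every relation $cd=e$ in $\mathcal D$;
* (C2) $v_2t=v_3=tv_1$;
* (C3) $\alpha_a(u_i)$ and $\alpha_b(v_i)$ are defined and equal, for $i=1,2,3$;
* (C4) $\alpha_a(u_1x_{c_0})$ and $\alpha_a(u_1x_{c_1})$ are defined and distinct.

**Lemma 3.** *If a globalizable partial action has a certificate, then $c_0\ne c_1$ in $L$.*

*Proof.* With $\Phi_m$ as in Lemma 1, put $\mathbf c=\Phi_a(x_c)$, $\mathbf t=\Phi_b(t)$ and $q_i=\Phi_a(u_i)=\Phi_b(v_i)$. Then
$$q_1\mathbf c=\mathbf cq_2,\qquad q_2\mathbf t=q_3=\mathbf tq_1,\qquad\mathbf cq_3\mathbf d=q_1\mathbf e\quad\text{for }cd=e\text{ in }\mathcal D.\tag{9}$$
Consequently $q_1$ commutes with every $\mathbf{ct}$, and $q_1\mathbf{ctd}=q_1\mathbf e$ for every relation $cd=e$.

For a word $w=d_1\cdots d_n$, put
$$f(w)=q_1\mathbf d_1\mathbf t\,\mathbf d_2\mathbf t\cdots\mathbf t\,\mathbf d_n.$$
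The factor $q_1$ can be moved in front of any $\mathbf d_i$. Hence applying a defining relation to $w$ does not change $f(w)$. If $c_0=c_1$ in $L$, then $q_1\mathbf c_0=q_1\mathbf c_1$. This contradicts (C4), by (E) and the injectivity of $\Phi_1$. ∎

### 6.2. Constructing certificates

Suppose that $c_0\ne c_1$ in $L$. For each case of Theorem D we construct a finite globalizable partial action with a certificate.

Fix a finite field $K$. Let $W$ be the algebra of $2\times2$ matrices over $K[L^1][h]/(h^2)$, where $h$ is a central indeterminate. Put
$$\mathbf c=cE_{12}\ \ (c\in\Sigma),\qquad\mathbf t=E_{21},\qquad q_1=hE_{11},\quad q_2=hE_{22},\quad q_3=hE_{21}.$$
These elements satisfy (9), and $q_1\mathbf c_0\neq q_1\mathbf c_1$.

Let $S$ be the non-unital subalgebra generated by all $\mathbf c$ and $q_i$. A product of generators vanishes if it contains two of the $q_i$, or two adjacent letters from $\Sigma$. Therefore $S^4=0$, and $S$ is finite. Put
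$$N=S\cap hW,\qquad U=Kq_1+Kq_2+Kq_3,\qquad T=K\mathbf t+U.$$
Then $N$ is an ideal of $S$, with $N^2=0$ and $U\subseteq N$.

The only nonzero products of basis elements of $T$ are $q_2\mathbf t=\mathbf tq_1=q_3$. So $T$ is a subalgebra, $T^3=0$, and $U$ is an ideal of $T$. The $(2,1)$-entry of each element of $S$ is divisible by $h$, whence $S\cap T=N\cap T=U$.

In each case below we restrict a global action on an algebra $Y$ to a finite subalgebra $X$ with $X^4=0$. Such a restriction is a globalizable partial action by definition.

**Case $M=M_4$.** Take $a,b$ as in the definition of $M_4$. On $Y=W^3$ put
$$\beta_a(w_1,w_2,w_3)=(0,0,w_1),\qquad\beta_b(w_1,w_2,w_3)=(0,0,w_2),\qquad\beta_0=0.$$
Restrict to $X=S\times T\times N$. The domains are
$$D_a=N\times T\times N,\qquad D_b=S\times U\times N,\qquad D_0=X,$$
and the corresponding images are $0\times0\times N$, $0\times0\times U$ and $0$. All are ideals of $X$. A certificate is
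$$x_c=(\mathbf c,0,0),\quad u_i=(q_i,0,0),\quad v_i=(0,q_i,0),\quad t=(0,\mathbf t,0).\tag{10}$$

**Case $M=\widehat H$, with $H$ finite and $|H|\ge3$.** Let $\varepsilon$ be the identity of $H$, and choose distinct $a,b\in H\setminus\{\varepsilon\}$. Write elements of the direct power $W^H$ as $\sum_l w_l\delta_l$. On $Y=W\times W\times W^H$, let $\beta_1$ be the identity map and put
$$\beta_g\Bigl(w,w',\sum_lw_l\delta_l\Bigr)=\Bigl(0,0,\sum_lw_l\delta_{gl}\Bigr)\qquad(g\in H).$$
Embed $X=S\times T\times N$ in $Y$ by
$$(x_1,x_2,x_3)\mapsto(x_1,\ x_2,\ x_1\delta_{a^{-1}}+x_2\delta_{b^{-1}}+x_3\delta_\varepsilon).$$
This is a homomorphism because $a^{-1},b^{-1},\varepsilon$ are distinct.

An element of $Y$ whose first two coordinates vanish lies in the image exactly when it has the form $(0,0,w\delta_\varepsilon)$ with $w\in N$. Hence
$$D_a=N\times0\times0,\qquad D_b=0\times U\times0,\qquad D_\varepsilon=0\times0\times N,$$
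and $D_g=0$ for all other $g\in H$. The maps are $\alpha_a(x,0,0)=(0,0,x)$, $\alpha_b(0,x,0)=(0,0,x)$ and $\alpha_\varepsilon(0,0,x)=(0,0,x)$. Again all domains and images are ideals, and (10) is a certificate.

If $M$ maps onto one of the two preceding monoids, let it act through that quotient and choose preimages of $a$ and $b$.

**Case $M=\{0,1\}$, with only the domains required to be ideals.** Take $a=1$ and $b=0$. On $Y=W^2$ put $\beta_0(w_1,w_2)=(w_2,w_2)$, and restrict to $X=S\times T$. Then $D_0=S\times U$ is an ideal. A certificate is
$$x_c=(\mathbf c,0),\quad u_i=(q_i,q_i),\quad v_i=(0,q_i),\quad t=(0,\mathbf t).$$
Here (C1) holds in the second coordinate because both sides vanish there.

### 6.3. Conclusion

Forgetting addition turns these examples into examples on finite semigroups. Thus, for each class of partial actions in Theorem D, we have $c_0\ne c_1$ in $L$ if and only if some globalizable member of the class has a certificate.

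The members of the class, being finite structures, can be enumerated, and certificates can be checked. If globalizability were decidable, we would therefore have a procedure that halts exactly when $c_0\ne c_1$. Running it in parallel with an enumeration of the consequences of $\mathcal D$ would decide whether $c_0=c_1$. This is a contradiction. ∎

## 7. Proof of Theorem E

**Part 1.** For groups and bands, Theorem A gives a polynomial-time test.

Let $\mathbf V$ be a pseudovariety containing a non-group and a non-band. A finite monoid that is not a group has an idempotent other than $1$, so $\{0,1\}\in\mathbf V$. Also, $\mathbf V$ contains a monoid generated by one element $x$ with $x\ne x^2$.

If $x$ has period greater than one, this monoid maps onto a nontrivial cyclic group $C$. Then $\widehat{C\times C}$ belongs to $\mathbf V$, as a submonoid of $C\times C\times\{0,1\}$.

If $x$ has period one, the monoid maps onto the three-element monoid $\{1,x,0\}$ with $x^2=0$. The direct square of the latter contains
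$$\{(1,1),(x,0),(0,x),(0,0)\}\cong M_4.$$
In either case Theorem D applies.

**Part 2.** A monoid of order at most three is a group, a band, a group with zero, or has the form
$$M=\{1,a,f\},\qquad f=a^2,\quad a^3\in\{a,f\}.$$
Theorem A covers the first three kinds, so consider the last.

Let $\equiv'$ be the least equivalence satisfying (E), (P) and the rule
$$(m,y)\equiv'(n,y'),\ \ (m,xy)\equiv'(n,s),\ \ (n,y'z)\equiv'(m,t)\implies(n,sz)\equiv'(m,xt).\tag{11}$$
It is computable in polynomial time. We show that $\alpha$ is globalizable if and only if $\equiv'$ satisfies (F).

The equivalence in Lemma 1 obeys (11), since both pairs in the conclusion represent $\Phi_m(x)\Phi_m(y)\Phi_n(z)$. This proves necessity.

Conversely, suppose that $\equiv'$ satisfies (F). Let $\sim$ be generated by the edges and the restrictions of $\equiv'$ to the levels. It is contained in $\equiv'$, agrees with it on each level, and satisfies (E) and (F).

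We claim that a $\sim$-class meeting two distinct levels contains an edge between those levels. If one of the levels is $1$, this is (F). Suppose $(a,x)\sim(f,y)$. If the class misses level $1$, any connecting chain contains the required edge. If the class contains $(1,w)$, then $\alpha_a(x)=w=\alpha_f(y)$. When $a^3=a$, we have $fa=a$, so $(a,x)$ and $(f,w)$ form an edge. When $a^3=f$, we have $af=f$, so $(f,y)$ and $(a,w)$ form an edge. This proves the claim.

For $m\ne n$, the set of $y$ such that the class of $(m,y)$ meets level $n$ is therefore the saturation, under a congruence, of a union of ideals $D_k$ and $I_k$. So this set is an ideal. For $m=n$ it is $X$.

Now let $(m,y)\sim(n,y')$ and $x,z\in X$. By the ideal property, there are $s,t,r$ with
$$(m,xy)\sim(n,s),\qquad(n,y'z)\sim(m,t),\qquad(n,sz)\sim(m,r).$$
Rule (11) gives $(m,r)\equiv'(m,xt)$, and hence $(m,r)\sim(m,xt)$. This proves (A). Property (P) follows exactly as in Step 4 of Section 3, and Lemma 2 completes the proof. ∎
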